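# Jacobians of hyperbolic surfaces with short geodesics: universal and nearly optimal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the Gram period matrix of a closed Riemann surface with the limit matrix obtained by pinching any system of disjoint curves. For short geodesics of length at most $\ell$, the relative error is at most $2e^2e^{-2\pi^2/\ell}$, whatever the genus and the number of curves. The constant $2e^2=14.778\ldots$ cannot be lowered to $14.76$. The previous constant, for one separating geodesic, was $e^{\pi^2}\approx19334$. In terms of moduli of annuli we find the exact best constants. The main new tool is a collar lemma for holomorphic 1-forms that applies to collars too large to be embedded.

## 1. Introduction

Let $S$ be a closed Riemann surface. The energy of a real 1-form on a set $U$ is $E_U(\sigma)=\int_U\sigma\wedge\star\sigma$, and $E=E_S$. For $c,c'\in H^1(S,\mathbb R)$, let $P(c,c')$ be the scalar product of their harmonic representatives. The matrix of $P$ in an integral basis is the Gram period matrix. For any symmetric bilinear form we write $Q(c)=Q(c,c)$. Throughout,
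$$\varepsilon=e^{-2\pi^2/\ell},\qquad \mathbb T=\mathbb R/\mathbb Z .$$

### Previous results

Suppose a geodesic of length $\ell\le\frac12$ separates $S$ into $S_1$ and $S_2$. Let $V_1$ be the space of classes with zero periods on $S_2$, and define $V_2$ symmetrically. Let $c_i\in V_i$, and let $\sigma$ be the harmonic form in $c_1$. Buser, Makover, Muetzel and Silhol [1, Theorems 1.1, 1.2] proved
$$E_{S_2}(\sigma)\le e^{\pi^2}\varepsilon\,E(\sigma),\qquad |P(c_1,c_2)|\le e^{\pi^2}\varepsilon\sqrt{P(c_1)P(c_2)} .$$
They also proved bounds $e^{2\pi^2}\varepsilon^2$ for the energy beyond the collar and for the error in the diagonal blocks. For one nonseparating geodesic, their error terms depend on the genus, the systole and the lengths of a homology basis [1, Theorems 1.3, 1.4]. To my knowledge these are the best explicit estimates in terms of length.

Expansions of the period matrix in plumbing parameters are due to Fay [5] and Yamada [6] for one node. Hu and Norton [7], building on [8], treat every stable curve. These expansions give the order of the error, with constants depending on the stable curve. Sabbah and Schnell [9] prove a one-variable nilpotent orbit estimate with uniform but unspecified constants. Bakker and Grushevsky [10] bound a different quantity independently of the genus, namely the curvature of the Hodge line bundle on a plumbing disc.

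### The limit form

Let $A_j\cong[0,m_j]\times\mathbb T$ be finitely many disjoint closed annuli in $S$, with conformal coordinates $x+iy$ that extend across the boundary. Let $M$ be the closure of their complement. Let $Y$ be $S$ cut along the middle circles $x=m_j/2$. Prolong the two halves of each $A_j$ to
$$Z_j^+=[0,\infty)\times\mathbb T,\qquad Z_j^-=(-\infty,m_j]\times\mathbb T .$$
This gives a punctured surface $X\supset Y\supset M$. We call the components of $X\setminus Y$ *caps*.

A *stable form* is a real harmonic 1-form $\eta$ on $X$ such that
$$\eta=a_j\,dx+b_j\,dy+du_j^\pm\quad\text{on }Z_j^\pm,\qquad u_j^\pm\to0\text{ at infinity},$$
with the same constants $a_j,b_j$ on both ends. Let $u_j$ be a function on $A_j$ equal to $u_j^+$ at $x=0$ and to $u_j^-$ at $x=m_j$. The form equal to $\eta$ on $M$ and to $a_jdx+b_jdy+du_j$ on $A_j$ is closed on $S$. Its class does not depend on the choice of the $u_j$.

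By Lemma 1 below, every class $c$ comes from exactly one stable form $\eta_c$. Put
$$\mathcal E(c)=E_M(\eta_c)+\sum_{j,\pm}E_{Z_j^\pm}(du_j^\pm),\qquad N(c)=\mathcal E(c)+\sum_jm_j(a_j^2+b_j^2).\tag{1}$$
Here $\mathcal E$ is the "essential energy" of [1]. Let $B_j(c)$ be the total energy of $du_j^+$ and $du_j^-$ on their caps. Constant forms are orthogonal to $du_j^\pm$ on every circle, so
$$N(c)=E_Y(\eta_c)+\sum_jB_j(c).\tag{2}$$

For geodesics we take the $A_j$ to be collars. Then $X$ is the grafting limit of [1], and $N$ and $B_j$ do not depend on the widths of the collars.

If every curve separates, the residue theorem gives $a_j=b_j=0$. In that case $N$ is the orthogonal sum of the forms $P$ of the compactified components of $X$. For one nonseparating curve, $N$ is the matrix $P_{S^{\mathsf G}}(\mathfrak m^{\mathsf G}+L)$ of [1]; see §6.

### New results

**Theorem A.** *Consider any family of disjoint simple closed geodesics of length at most $\ell$ on a closed hyperbolic surface. Assume $\ell\le1$ if all of them separate, and $\ell\le10^{-10}$ otherwise. Then*
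$$|P(c,c')-N(c,c')|\le 2e^2\,\varepsilon\,\sqrt{N(c)N(c')}\qquad\text{for all }c,c'.$$
*For all sufficiently small $\ell$, this is false with $14.76$ in place of $2e^2$. It fails already for one geodesic in genus two, separating or not.*

**Theorem B.** *Let a geodesic of length $\ell\le1$, with standard collar $C$, separate $S$ into $S_1,S_2$. Let $c_1,c_1'\in V_1$ and $c_2\in V_2$, and let $\sigma$ be the harmonic form in $c_1$. Then:*

- **(a)** $E_{S_2}(\sigma)\le e^2\varepsilon\,E(\sigma)$;
- **(b)** $|P(c_1,c_2)|\le2e^2\varepsilon\sqrt{P(c_1)P(c_2)}$;
- **(c)** $|P(c_1,c_1')-N(c_1,c_1')|\le2e^{2+\pi}\varepsilon^2\sqrt{P(c_1)P(c_1')}$;
- **(d)** $E_{S_2\setminus C}(\sigma)\le3\cdot10^5\,\varepsilon^2E_C(\sigma)$.

*The constants in (a) and (b) cannot be replaced by $7.38$ and $14.76$.*

| Estimate | Constant in [1] | New constant | Lower bound (§5) |
|---|---|---|---|
| (a) | $\approx19334$ | $7.3890\ldots$ | $7.3802\ldots$ |
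| (b) | $\approx19334$ | $14.7781\ldots$ | $14.7604\ldots$ |
| (c) | $\approx3.7\cdot10^8$ | $<342$ | |
| (d) | $\approx3.7\cdot10^8$ | $3\cdot10^5$ | |

Thus the best constants in Theorem A and in (a) and (b) are determined to within $0.12\%$. I do not determine them exactly, and I do not claim that (c) or (d) is optimal. In conformal terms the answer is exact and needs no smallness assumption.

**Theorem C.** *For any system of disjoint annuli of moduli at least $m>0$,*
$$\tanh(\pi m)\,N\le P\le\coth(\pi m)\,N,\qquad |P(c,c')-N(c,c')|\le\frac{2\sqrt{\mathcal E(c)\mathcal E(c')}}{e^{2\pi m}-1}.$$
*For every $m$, none of the three constants can be improved uniformly in the genus.*

Applied to standard collars, Theorem C gives the inequality of Theorem A with the constant $1071$, for every family of geodesics and every $\ell\le1$. Section 6 deduces explicit versions of the nonseparating and Fenchel–Nielsen theorems of [1].

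We will use polarization without further comment. If $|Q(c)|\le Q'(c)$ for all $c$, then $|Q(c,c')|\le\sqrt{Q'(c)Q'(c')}$. This follows from $4Q(c,c')=Q(c+c')-Q(c-c')$ by rescaling.

## 2. Comparison across annuli

Let $\mathcal Z$ be the space of closed real $L^2$ forms on $S$ that are harmonic inside each $A_j$. We drop the index $j$ when convenient, and put $q=e^{-2\pi m}$.

On $A$, a form $\zeta\in\mathcal Z$ equals $a\,dx+b\,dy+du$, where $u$ is harmonic with mean zero on each circle. Let $\varphi$ run through the functions $\sqrt2\cos2\pi ny$ and $\sqrt2\sin2\pi ny$ for $n\ge1$. Put $k=2\pi n$, so that $e^{-km}=q^n$. Write
$$u(0,\cdot)=\sum s_\varphi\varphi,\qquad u(m,\cdot)=\sum t_\varphi\varphi,\qquad \xi=(s,t).$$
Unlabelled sums run over $\varphi$ and over the annuli under consideration.

Extend $\zeta|_M$ to a closed form $\zeta^X$ on $X$, using the same $a,b$ and
$$u^+=\sum s\,e^{-kx}\varphi,\qquad u^-=\sum t\,e^{-k(m-x)}\varphi .$$
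Define $\mathcal E(\zeta)$, $N(\zeta)$ and $B_j(\zeta)$ from $\zeta^X$ as in §1. Each stable form equals $\zeta^X$ for a unique $\zeta\in\mathcal Z$, and we identify the two.

**Lemma 1.** *Each class $c$ contains a unique stable form $\eta_c$. It is $N$-orthogonal to the exact forms in $\mathcal Z$, and so it minimizes $N$ in its class.*

*Proof.* Let $\eta$ be stable and let $\zeta\in\mathcal Z$ be exact. Then $\zeta^X=dF$, where $F=C_j+a_j'x+o(1)$ on both $Z_j^+$ and $Z_j^-$, with the same constants. Truncate the ends at $x=T$ and $x=m_j-T$. Green's formula for $\int dF\wedge\star\eta$ gives
$$\mathcal E(\eta,\zeta)+2T\sum_j a_ja_j'=\sum_j a_ja_j'(2T-m_j)+o(1).$$
Hence $N(\eta,\zeta)=0$. Since $N$ is positive definite, the stable forms inject into $H^1(S,\mathbb R)$.

The forms $\eta+i\star\eta$ are exactly the meromorphic forms with at most simple poles at the punctures and opposite residues at paired punctures. They are the sections of the dualizing sheaf of a nodal curve of arithmetic genus $g(S)$. So the stable forms have real dimension $2g(S)$. ∎

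One Fourier mode has energy $k|\xi|^2$ on the two ends. Solving the Dirichlet problem shows that its energy on $A$ is $k\langle\Lambda\xi,\xi\rangle$, where
$$\Lambda^{\pm1}=\frac1{\sinh km}\begin{pmatrix}\cosh km&\mp1\\\mp1&\cosh km\end{pmatrix}.$$
The eigenvalues of $\Lambda$ are $\tanh(\pi nm)$, on $s=t$, and $\coth(\pi nm)$, on $s=-t$. Therefore, on $\mathcal Z$,
$$D:=E-N=\sum k\langle(\Lambda-I)\xi,\xi\rangle,\qquad B_j=\sum_\varphi kq_j^n|\xi|^2,\tag{3}$$
$$|D|\le\sum_j\frac{2B_j}{1-q_j},\qquad \sum_j\frac{B_j}{q_j}\le\mathcal E\le N.\tag{4}$$

**Proposition 2.** *If $(s,t)$ are the coefficients of $\eta_c$, then*
$$\Big|P(c)-N(c)+\sum\frac{2kst}{\sinh km}\Big|\le\sum k(\coth km-1)(s^2+t^2).\tag{5}$$
*In particular,*
$$|P(c)-N(c)|\le\sum_j\frac{2B_j(c)}{1-q_j}.\tag{6}$$

*Proof.* Harmonic forms minimize energy, so $P(c)\le E(\eta_c)=N(c)+D(\eta_c)$. This is the upper bound in (5).

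Write the harmonic form in $c$ as $\sigma=\eta_c+\zeta$, with $\zeta\in\mathcal Z$ exact. Let $\xi'$ be the coefficients of $\sigma$. By Lemma 1,
$$\begin{aligned}P(c)-N(c)=N(\zeta)+D(\sigma)&\ge\sum k\big(|\xi'-\xi|^2+\langle(\Lambda-I)\xi',\xi'\rangle\big)\\&\ge\sum k\langle(I-\Lambda^{-1})\xi,\xi\rangle .\end{aligned}$$
The last step minimizes each term over $\xi'$. This is the lower bound in (5). Finally, (6) follows from $\coth km-1+1/\sinh km=2q^n/(1-q^n)$. ∎

**Proof of Theorem C.** The eigenvalues of $\Lambda$ give $\tanh(\pi m)N\le E\le\coth(\pi m)N$ on $\mathcal Z$. Minimizing over a class gives the first assertion. The second follows from (6) and (4).

For sharpness, take a regular $4g$-gon centred at $0$ with inradius $1+1/g$. Identify opposite sides by translations. Take two copies, with coordinates $z_1,z_2$. Remove the discs $|z_i|<\sqrt q$ and glue by $z_1z_2=q$. The annulus $A=\{q\le|z_1|\le1\}$ has modulus $m$.

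Let $c$ and $c'$ be the classes of the stable forms $(d\operatorname{Re}z_1,d\operatorname{Re}z_2)$ and $(d\operatorname{Im}z_1,d\operatorname{Im}z_2)$. Let $\delta$ be the Euclidean area of $M$; it tends to $0$ as $g\to\infty$. On both classes $N=\mathcal E=2\pi+\delta$, and their intersection number is also $2\pi+\delta$.

For $c$ we have $s=t$, so $P(c)\le2\pi\tanh(\pi m)+\delta$. Cauchy–Schwarz gives $P(c)P(c')\ge(2\pi+\delta)^2$. Hence $P(c)/N(c)\to\tanh\pi m$ and $P(c')/N(c')\to\coth\pi m$. Since $\coth\pi m-1=2/(e^{2\pi m}-1)$, all three constants are sharp. ∎

## 3. A collar lemma for holomorphic forms

Now let $Y$ be a compact hyperbolic surface with geodesic boundary components $\gamma_h$ of lengths $\ell_h\le1$. Let $X$ be $Y$ with its caps.

For each $h$ we use a conformal coordinate $w=r+iy$ in which the cap is $r<0$. For $r\ge0$, the point $(r,y)$ lies at distance $d$ along the inward normal geodesic from $\gamma_h(y)$, where $\sinh d=\tan(\ell_hr)$. There the metric is $\lambda(r)^2|dw|^2$, with
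$$\lambda(r)=\frac{\ell_h}{\cos(\ell_hr)}=\ell_h\cosh d .$$
Put
$$R_h=\frac1{\ell_h}\arctan\frac{2\pi}{\ell_h}.$$
We check below that these coordinates define a conformal immersion $p_h:(-\infty,R_h]\times\mathbb T\to X$.

The collar $0\le r\le R_h$ has area $2\pi$. This is the area of a whole one-holed torus, so in general the collar overlaps itself. The next theorem shows that, for a form without residues, these collars together carry no more energy than $Y$, even when overlaps are counted with multiplicity.

**Theorem 3.** *Let $\omega$ be a holomorphic 1-form on $X$ with at most simple poles at the punctures. Write $p_h^*\omega=F_h\,dw$, where $F_h=\sum_{n\ge0}f_{h,n}e^{2\pi nw}$. Then*
$$\sum_h\int_0^{R_h}\!\!\int_0^1|F_h|^2\,dy\,dr\le E_Y(\operatorname{Re}\omega)+\frac{e^{8\pi}}{2\pi}\sum_h|f_{h,0}|^2 .$$

The proof is a weighted Bochner argument. The weight was suggested by the device of replacing point charges by overlapping neutral balls, due to Onsager and used by Lieb and Narnhofer [11].

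*Proof.* **Step 1: the overlaps stay away from the boundary.** By the collar theorem [3, Ch. 4], the standard half-collars are embedded and disjoint. Their widths are
$$d_h=\operatorname{arcsinh}\frac1{\sinh(\ell_h/2)}>\log\frac4{\ell_h}.$$
Let $M$ be their complement in $Y$. We have $\operatorname{arcsinh}(Kv)\le\operatorname{arcsinh}v+\log K$ for $K\ge1$. So our normal segments have length
$$\operatorname{arcsinh}\frac{2\pi}{\ell_h}\le d_h+\log\frac{2\pi\sinh(\ell_h/2)}{\ell_h}<d_h+1.2 .$$
After leaving its own half-collar, a segment therefore stays within distance $1.2$ of $M$.

Points within $\log(1/\ell_h)$ of $\gamma_h$ are at distance more than $\log4>1.3$ from $M$. Hence no segment returns to $\partial Y$, and $p_h$ is defined. Moreover, a neighbourhood of these points is covered exactly once by all the maps together.

The $r$-coordinate at distance $\log(1/\ell_h)$ is at least $R_h-2$, because
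$$\int_{\log(1/\ell_h)}^\infty\frac{dv}{\ell_h\cosh v}\le2 .$$
Put $r_h=\max(0,R_h-2)$. Let $Y'$ be $Y$ with the collars $0\le r<r_h$ removed. Let $\mu:Y\to\mathbb Z_{\ge0}$ count the preimages of a point under all the $p_h$. We have shown that $\mu=1$ on $Y\setminus Y'$ and near $\partial Y'$.

**Step 2: the weight.** For $0\le r\le R_h$ put
$$G_h(r)=4\pi(R_h-r)+2\log\frac{\lambda(r)}{\lambda(R_h)} .$$
Then $G_h'=-4\pi+2\ell_h\tan(\ell_hr)$ and $G_h''=2\lambda^2$. Thus $G_h(R_h)=G_h'(R_h)=0$ and $G_h\ge0$. Also $\Delta G_h=2$, where $\Delta=\operatorname{div}\operatorname{grad}$ is the hyperbolic Laplacian.

Define $G$ on $Y$ by summing the $G_h$ over all preimages of a point. Each $G_h$ extends by zero to a $C^{1,1}$ function, and the $p_h$ are local isometries. Hence $G$ is $C^{1,1}$, and
$$G\ge0,\qquad G=0\text{ where }\mu=0,\qquad\Delta G=2\mu\ \text{ almost everywhere}.$$

Write $|\omega|^2$ for the pointwise squared norm of $\operatorname{Re}\omega$, which equals $|F_h|^2/\lambda^2$ in our coordinates. Since the curvature is $-1$, we have $\Delta\log|\omega|^2=-2$ away from the zeros of $\omega$. So the $C^{1,1}$ function $H=|\omega|^2e^G$ satisfies, almost everywhere,
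$$\Delta H\ge H\,\Delta\log H=2(\mu-1)H\ge2(\mu-1)|\omega|^2.\tag{7}$$
The last inequality holds because $H\ge|\omega|^2$ everywhere, with equality where $\mu=0$. Components on which $\omega\equiv0$ can be ignored.

**Step 3: integration.** Near $r=r_h$ only one sheet contributes to $G$. Since $\lambda(R_h)^2=\ell_h^2+4\pi^2$, we get
$$J_h(r):=\int_0^1H\,dy=\frac{e^{4\pi R_h}}{\ell_h^2+4\pi^2}\sum_{n\ge0}|f_{h,n}|^2e^{4\pi(n-1)r}.$$
Only the term $n=0$ decreases in $r$, and $R_h-r_h\le2$. So $-J_h'(r_h)\le\pi^{-1}e^{8\pi}|f_{h,0}|^2$. By (7) and Green's formula,
$$2\int_Y(\mu-1)|\omega|^2\le\int_{Y'}\Delta H=-\sum_hJ_h'(r_h)\le\frac{e^{8\pi}}\pi\sum_h|f_{h,0}|^2 .$$
The left side of the theorem equals $\int_Y\mu|\omega|^2$, so the proof is complete. ∎

## 4. The upper bounds in Theorems A and B

For a geodesic of length $\ell$, put
$$\theta=e^{-4\pi R}=\varepsilon\exp\Big(\frac{4\pi}\ell\arctan\frac\ell{2\pi}\Big).$$

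**Corollary 4.** *Under the hypotheses of Theorem A, $\ \sum_jB_j(c)/\theta_j\le N(c)$.*

*Proof.* Apply Theorem 3 to $\omega=\eta_c+i\star\eta_c$. The cap at $\gamma_h$ contributes $\sum_{n\ge1}|f_{h,n}|^2/(4\pi n)$ to $\sum_j B_j$. By (2) and Parseval's identity,
$$N(c)\ge\sum_h\sum_{n\ge1}\frac{e^{4\pi nR_h}}{4\pi n}|f_{h,n}|^2+\sum_h\Big(R_h-\frac{e^{8\pi}}{2\pi}\Big)|f_{h,0}|^2 .$$
The first sum is at least $\sum_j B_j/\theta_j$. If all the curves separate, the second sum vanishes. Otherwise it is nonnegative, because $R_h\ge\frac\pi{2\ell}-\frac1{2\pi}>1.5\cdot10^{10}>e^{8\pi}/(2\pi)$. ∎

We also need a numerical estimate. A collar of width $d$ on each side, where $\sinh d\sinh v=1$, has modulus
$$\frac{\pi-2\arctan\sinh v}{\ell}\ge\frac{\pi-2v}\ell.\tag{8}$$
The standard collar has $v=\ell/2$. For $\ell\le1$ this gives $q\le e^{2\pi}\varepsilon\le2\cdot10^{-6}\ell^2$. Also $\arctan v\le v-v^3/4$ on $[0,\frac12]$, which gives $\theta\le e^2\varepsilon\,e^{-\ell^2/80}$. Hence
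$$(1+100q)\,\theta\le e^2\varepsilon.\tag{9}$$

**Theorem A.** By (6), Corollary 4 and (9),
$$|P(c)-N(c)|\le\max_j\frac{2\theta_j}{1-q_j}\,N(c)\le2e^2\varepsilon\,N(c).\tag{10}$$

For Theorem B there is one annulus, and we place $S_1$ on the side $x=0$. By Theorem C,
$$N\le\frac{1+q}{1-q}\,P.\tag{11}$$
The form $\eta_{c_1}$ vanishes on the component of $X$ that contains $S_2$. So its coefficients $t$ vanish, and $N(c_1,c_2)=0$.

**Theorem B(b).** Polarize the first inequality in (10), and then apply (11) and (9).

**Theorem B(c).** A separating geodesic has an embedded collar with $v=\ell/4$ in (8). To see this, let $2d$ be the length of the shortest essential arc in $S_i$ from the boundary to itself. This arc is simple, and together with the boundary it spans a pair of pants. The arc and the common perpendiculars cut the pants into four right-angled pentagons. One pentagon has adjacent sides $d$ and $v'\le\ell/4$. The pentagon formula [3, Ch. 2] gives $\sinh d\sinh v'>1$, as required.

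This wider collar has parameter $q'\le e^\pi\varepsilon$, and $q'\le q$. Apply (5) to it, with $t=0$:
$$|P(c_1)-N(c_1)|\le\frac{2q'}{1-q'^2}B(c_1)\le\frac{2e^\pi\varepsilon\,\theta}{1-q^2}N(c_1).$$
Now apply (11) and (9), and polarize.

**Theorem B(d).** Return to the standard collar. Since the geodesic separates, $\sigma$ has $a=b=0$. On $C\cup S_2$ we have $\sigma=du$, and on $C$
$$u=\sum\big(\alpha\,e^{-kx}+\beta\,e^{-k(m-x)}\big)\varphi .$$
By Green's formula, the energy of $\sigma$ on the $S_2$ side of the circle at $x$ is
$$T(x)=-\int_0^1u\,u_x\,dy=\sum k\big(\alpha^2e^{-2kx}-\beta^2e^{-2k(m-x)}\big).$$
Term by term, $T(m)\le q^2T(0)$. Since $T(0)=T(m)+E_C(\sigma)$, we get $T(m)\le\frac{q^2}{1-q^2}E_C(\sigma)$. As $q\le e^{2\pi}\varepsilon$, this proves (d).

**Theorem B(a).** Put $|\alpha|_*^2=\sum kq^n\alpha^2$. Then
$$E_{S_2}(\sigma)=T(m/2)=|\alpha|_*^2-|\beta|_*^2 .$$
The inequality $T(m)\ge0$ gives $|\beta|_*\le q|\alpha|_*$. The coefficients of $\sigma$ at $x=0$ are $s'=\alpha+q^n\beta$, so $|s'-\alpha|_*\le q^2|\alpha|_*$.

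Write $\sigma=\eta_{c_1}+\zeta$ with $\zeta$ exact. We have $E(\sigma,\zeta)=0$ and $N(\eta_{c_1},\zeta)=0$. So (4) gives
$$B(\zeta)\le qN(\zeta)=-qD(\sigma,\zeta)\le\frac{2q}{1-q}\sqrt{B(\sigma)B(\zeta)} .$$
Since $\sqrt{B(\sigma)}\le\sqrt{B(c_1)}+\sqrt{B(\zeta)}$, it follows that $\sqrt{B(\zeta)}\le3q\sqrt{B(c_1)}$.

Let $s$ be the coefficients of $\eta_{c_1}$. Then $|s|_*^2=B(c_1)$, and we have just shown that $|s'-s|_*\le3q|s|_*$. Combining these estimates gives
$$|E_{S_2}(\sigma)-B(c_1)|\le10q\,B(c_1).\tag{12}$$
Corollary 4, (11) and (9) now give (a). ∎

## 5. The lower bounds in Theorems A and B

We use the following published result, [2, Theorem 5.1], in the form given in [1, Theorem 2.1].

> **Quasiconformal lemma.** Take a hyperbolic pair of pants with a boundary geodesic of length $\ell\le\frac12$, its other two ends being geodesics or cusps. Remove the half-collar of width $\log(2/\ell)$ at this geodesic. In the pair of pants where this geodesic is replaced by a cusp, remove the cusp region bounded by the horocycle of length $1$.
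>
> The two remainders are related by a $(1+2\ell^2)$-quasiconformal homeomorphism. It preserves the constant-speed boundary parametrizations based at the common perpendiculars. It is an isometry on the corresponding half-collars or cusp regions at the other two ends.

The removed half-collar has modulus
$$\hat m(\ell)=\frac\pi{2\ell}-\frac2\ell\arctan\frac\ell2=\frac\pi{2\ell}-1+O(\ell^2).$$

**The modular torus.** Let $T_0$ be the quotient of the upper half-plane by the commutator subgroup of $\mathrm{PSL}_2(\mathbb Z)$. It is a once-punctured torus. Its cusp coordinate is $z=e^{\pi i\tau/3}$, and the horocycle of length $1$ is $|z|=e^{-2\pi}$.

The classical modular functions $U=j^{1/3}=z^{-2}+\cdots$ and $V=(j-1728)^{1/2}=z^{-3}+\cdots$ identify the compactification $\overline T_0$ with the curve $V^2=U^3-1728$. The form
$$\omega_0=-\frac{dU}{2V}=(1+O(z))\,dz$$
has a hexagonal period lattice. Its generators have length $I/\sqrt{12}$, where
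$$I=\int_1^\infty\frac{dx}{\sqrt{x^3-1}}=\frac{\sqrt\pi\,\Gamma(1/6)}{3\,\Gamma(2/3)}=2.428650\ldots$$
So $E(\operatorname{Re}\omega_0)=\sqrt3\,I^2/24$. Put
$$C_0=\frac{\pi}{E(\operatorname{Re}\omega_0)}=\frac{8\sqrt3\,\pi}{I^2}=7.3802\ldots$$

**Opening the cusp.** Let $T_\ell$ be the one-holed torus with boundary length $\ell$ and the same interior Fenchel–Nielsen coordinates as $T_0$. Let $\overline T_\ell$ be $T_\ell$ with its cap attached and the puncture filled in.

The lemma gives a $(1+2\ell^2)$-quasiconformal map $\overline T_\ell\to\overline T_0$, after we extend conformally over the half-collar and the cap. These two regions together go onto $|z|<e^{-2\pi}$. The cap goes onto $|z|<\rho$, where
$$\rho^2=e^{-4\pi(1+\hat m(\ell))}=(1+o(1))\,\varepsilon\qquad(\ell\to0).$$

Let $\omega_\ell$ be holomorphic on $\overline T_\ell$, with $E(\operatorname{Re}\omega_\ell)=1$. Its push-forward $\psi$ is a closed $L^2$ form on $\overline T_0$. It satisfies $\frac i2\int\psi\wedge\bar\psi=1$ and $|\psi^{0,1}|\le\ell^2|\psi^{1,0}|$. Hence $\psi^{0,1}\to0$ in $L^2$.

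Consider the Hodge decomposition $\psi=\lambda_1\omega_0+\lambda_2\bar\omega_0+dF$. Here $\|\partial F\|=\|\bar\partial F\|$ and $\bar\partial F\perp\bar\omega_0$. So $\psi-\lambda_1\omega_0\to0$ in $L^2$, and $\pi|\lambda_1|^2\to C_0$.

On the fixed disc $|z|<e^{-2\pi}$, the form $\psi=f\,dz$ is holomorphic. Therefore $\pi|f(0)|^2\to C_0$. The modes $n=1$ of $\operatorname{Re}\omega_\ell$ thus have energy
$$\pi|f(0)|^2\rho^2=(C_0+o(1))\,\varepsilon\tag{13}$$
on the cap.

**Closing up.** Take an unramified double cover of $\overline T_\ell$, trivial or connected. Let $Y$ be the preimage of $T_\ell$. Gluing the two boundary geodesics of $Y$ gives a surface $S$ of genus two. The glued geodesic has length $\ell$, and it separates exactly when the cover is trivial.

The pullback of $\operatorname{Re}\omega_\ell$ is a stable form, and its class $c$ has $N(c)=2$. Its coefficient vectors $s,t\in\mathbb R^2$ for $n=1$ have equal length. Twisting rotates one against the other, so we can choose the twist to make them equal.

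In (5), the right side and the terms with $n\ge2$ are $O(q^2)=O(\varepsilon^2)$. By (3) and (13),
$$P(c)-N(c)=-\frac4{1-q^2}\sum_{n=1}kq\,s^2+O(\varepsilon^2)=-(2C_0+o(1))\,\varepsilon\,N(c).$$
Since $2C_0>14.76$, Theorem A is proved.

In the separating case, write $c=c_1+c_2$ with $c_i\in V_i$. Part (c) gives $P(c_i)=1+O(\varepsilon^2)$. Hence $P(c_1,c_2)=-(2C_0+o(1))\varepsilon$. Also, (12) and (13) give $E_{S_2}(\sigma)\ge(C_0+o(1))\varepsilon$. This completes the proof of Theorem B. ∎

## 6. The nonseparating and Fenchel–Nielsen estimates

### One nonseparating curve

We use the notation of [1, Theorem 1.3 and §7]. The surface $S_L$ is a main part $M$ with a cylinder $A=[0,L]\times\mathbb T$ attached. In the homology basis, $\alpha_2$ is the core of $A$ and $\alpha_1$ crosses it.

On $X$, let $\tau_1$ be the stable form that is exact and has constant part $dx$. Let $\tau_2,\dots,\tau_{2g}$ be the stable forms with $a=0$ that are dual to $\alpha_2,\dots,\alpha_{2g}$. Let $-\kappa_j$ be the period of $\tau_j$ on $\alpha_1$, for $j\ge2$. Put $\mathfrak m=\mathcal E(\tau_1)$ and $\lambda=\mathfrak m+L$.

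Green's formula, as in Lemma 1, gives $\mathcal E(\tau_1,\tau_j)=0$ for $j\ge2$. Suppose a primitive of $\tau_1$ is $x+C_\pm+o(1)$ on $Z^\pm$. The same formula gives $\mathfrak m=C_+-C_--L$. So the class of $\tau_1$ on $S_L$ has period $C_+-C_-=\lambda$ on $\alpha_1$.

The basis dual to $(\alpha_i)$ is therefore
$$\eta_1=\tau_1/\lambda,\qquad\eta_j=\tau_j+\kappa_j\tau_1/\lambda\quad(j\ge2).$$
In this basis,
$$N_{11}=\frac1\lambda,\qquad N_{1j}=\frac{\kappa_j}\lambda,\qquad N_{ij}=N(\tau_i,\tau_j)+\frac{\kappa_i\kappa_j}\lambda\qquad(i,j\ge2).$$
This is the matrix $P_{S^{\mathsf G}}(\lambda)$ of [1]. Theorem C now gives the following.

**Corollary 5.** *For every $L>0$, the entries $\rho_{ij}$ of $P_{S_L}-P_{S^{\mathsf G}}(\mathfrak m+L)$ satisfy*
$$|\rho_{ij}|\le\frac{2\sqrt{\mathcal E_i\mathcal E_j}}{e^{2\pi L}-1},\qquad\mathcal E_1=\frac{\mathfrak m}{\lambda^2},\qquad\mathcal E_j=\mathcal E(\tau_j)+\frac{\kappa_j^2\,\mathfrak m}{\lambda^2}\quad(j\ge2).$$

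The errors $\rho_{11},\rho_{12},\rho_{22}$ are thus bounded by explicit multiples of $L^{-2}e^{-2\pi L}$, $L^{-1}e^{-2\pi L}$ and $e^{-2\pi L}$. The corresponding rates in [1] are $L^{-1}e^{-2\pi L}$, $L^{-1}e^{-\pi L}$ and $L^{-1}e^{-\pi L}$.

### The Fenchel–Nielsen limit

Let geodesics $\gamma_j$ of lengths $\ell_j\le\ell\le\frac12$ belong to a pants decomposition of $S$. Suppose each pair of pants has at most $\nu\le3$ boundary components among them. Let $S^{\mathsf F}$ be the cusped surface obtained by setting these lengths to zero and keeping the other coordinates.

Let $A_j\subset S$ be the collar of width $\log(2/\ell_j)$ on each side of $\gamma_j$. Cut $S^{\mathsf F}$ at its horocycles of length $1$, and attach the $A_j$ by the standard boundary parametrizations. This gives a marked surface $\hat S$ whose limit surface $X$ is $S^{\mathsf F}$. Write $N^{\mathsf F}$ and $\mathcal E^{\mathsf F}$ for its forms (1).

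**Corollary 6.** *With $K=(1+2\ell^2)^\nu$, the form $P$ of $S$ satisfies*
$$|P(c,c')-N^{\mathsf F}(c,c')|\le(K-1)\sqrt{\mathcal E^{\mathsf F}(c)\,\mathcal E^{\mathsf F}(c')}.$$

*Proof.* Apply the quasiconformal lemma at most $\nu$ times to each pair of pants. This gives a $K$-quasiconformal map $S\to\hat S$ that is the identity on every $A_j$. It identifies the two spaces $\mathcal Z$, and it changes energies on $M$ by a factor between $K^{-1}$ and $K$.

Since $m_j=2\hat m(\ell_j)\ge2/\ell$, we also have $\coth\pi m_j\le K$. Hence, on $\mathcal Z$,
$$-(1-K^{-1})\,\mathcal E^{\mathsf F}\le E_S-N^{\mathsf F}\le(K-1)\,\mathcal E^{\mathsf F}.$$
Evaluating at the stable form $\eta$ of $\hat S$ in the class $c$ gives the upper bound for $P(c)$.

For exact $\zeta\in\mathcal Z$, Lemma 1 gives
$$E_S(\eta+\zeta)-N^{\mathsf F}(c)\ge\mathcal E^{\mathsf F}(\zeta)-(1-K^{-1})\,\mathcal E^{\mathsf F}(\eta+\zeta)\ge-(K-1)\,\mathcal E^{\mathsf F}(c).$$
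The last step uses $v^2-(1-K^{-1})(u+v)^2\ge-(K-1)u^2$. Minimize over $\zeta$ and polarize. ∎

For one separating geodesic, this replaces $6\ell^2$ by $2\ell^2$ in [1, Theorem 1.2(iii)], when the diagonal entries of the limit matrix are used. In general it extends the comparison in [1, Theorem 1.4] to any number of curves, with an explicit universal constant.
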